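\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\map}{\mathbf{x}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Mix}{\Omega_{\mathrm{mix}}}
\newcommand{\Mop}{\mathcal{M}}
\newcommand{\Efunc}{\mathscr{E}}
\newcommand{\Sfunc}{\mathscr{S}}
\newcommand{\Tfunc}{\mathscr{T}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\pv}{\mathrm{pv}\!}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
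\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{A direct construction of degraded mixing solutions\\ for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Castro, Faraco and Mengual on degraded mixing solutions of the fully unstable Muskat problem. We write the relaxed equations in terms of the mean velocity of the heavy fluid. In this unknown the constraint is convex, and the oscillations can be chosen to leave that velocity almost unchanged. Consequently the solutions are bounded without the computation of any hull, and a partition of unity handles all time slices at once. The estimate of the volume proportions follows from the divergence theorem. We also construct the underlying subsolution for the whole range of speeds, so that the argument is self-contained.
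\end{abstract}

\section{Introduction}\label{sec:intro}

Consider two incompressible fluids of equal viscosity in a homogeneous planar porous medium. Once the mean density is absorbed in the pressure, their densities are $\pm\varrho$ with $\varrho>0$, and their motion under gravity obeys the \textbf{IPM} system
\begin{equation}\label{IPM}
\partial_t\rho+\nabla\cdot(\rho\uu)=0,\qquad
\nabla\cdot\uu=0,\qquad
\uu=-\nabla p-\vartheta\rho\,\ee_2,
\end{equation}
where $\ee_2=(0,1)$ and $\vartheta>0$. The heavy fluid starts on top:
\[
\rho|_{t=0}=\rho_0=\varrho\sign(x_2-f_0(x_1)).
\]
In this \textbf{fully unstable regime} the equation for a sharp interface is ill-posed in Sobolev spaces \cite{CG07}. Weak solutions do exist if the fluids are allowed to mix in a strip around the interface \cite{Sze12,CCF21,FS18}. Castro, Faraco and Mengual \cite{CFM19} showed that such solutions can be chosen to mix at every time, and in almost prescribed proportions in every rectangle of the strip. Our purpose is to give a simpler proof of their theorem.

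As in \cite{CCF21}, the last two equations in \eqref{IPM} are understood as the Biot--Savart law $\uu=\vartheta\nabla^\perp\Delta^{-1}(-\partial_1\rho)$, where $\zeta^\perp=(-\zeta_2,\zeta_1)$. All our densities are bounded and equal to $\varrho\sign x_2$ outside a fixed horizontal strip. For them the law reads
\begin{equation}\label{BS}
\int\uu\cdot\varphi\dif x=-\vartheta\int(\rho-\varrho\sign x_2)\,\partial_1\Delta^{-1}(\nabla^\perp\cdot\varphi)\dif x,
\qquad\varphi\in C_c^\infty(\R^2;\R^2).
\end{equation}
The last factor is $O(|x|^{-2})$, hence integrable on the strip. Thus \eqref{BS} is stable under weak* limits. It implies that $\uu$ is divergence-free and that $\uu+\vartheta\rho\ee_2$ is curl-free. A \textbf{weak solution} is a pair $(\rho,\uu)\in C([0,T];L^\infty_{w^*}(\R^2))$ with $\rho(0)=\rho_0$ which satisfies \eqref{BS} at every time and the first equation of \eqref{IPM} in distributions.

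Given a speed $c>0$ and $f\in C([0,T];H^4(\R))$ with $f(0)=f_0$, put
\[
\map(s,\lambda,t)=(s,f(s,t)+c\lambda t),\qquad
\Mix(t)=\map(\R\times(-1,1),t)\quad(0<t\le T).
\]
The \textbf{mixing zone} is $\Mix=\{(x,t):x\in\Mix(t)\}$, and $\Omega_\pm(t)$ are the open regions above and below it. The \textbf{coarse-grained density} is
\[
\breve\rho=\pm\varrho\quad\text{in }\Omega_\pm(t),\qquad
\breve\rho(\map(s,\lambda,t),t)=\lambda\varrho\quad\text{for }|\lambda|<1,
\]
and $\breve\uu$ is the velocity assigned to it by \eqref{BS}. The motion of $f$ is governed by the operator
\[
\Mop_\varepsilon[f](s)=-\frac1{4\pi}\int_{-1}^1\int_{-1}^1\pv\int_\R
\arctan\frac{f(s)-f(s-y)+\varepsilon(\lambda-\lambda')}{y}\dif y\dif\lambda\dif\lambda'.
\]

\begin{defi}[Pseudo-interface]\label{def:pseudo}
We call $f$ a \textbf{pseudo-interface} if
\begin{equation}\label{pseudo}
\partial_tf=\vartheta\varrho\,\partial_s(\Mop_{ct}[f]-R)
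\end{equation}
for some $R\in C((0,T];H^2(\R))$ such that $t^{-1}\|R\|_{L^\infty}+\|\partial_sR\|_{L^\infty}\to0$ as $t\downarrow0$.
\end{defi}

For $R=0$ this is the equation of Castro, C\'ordoba and Faraco \cite{CCF21}, whose solution defines the map $\map$ in \cite{CFM19}.

\medskip
\textbf{The main result.} Let $\alpha\in[0,1)$. Let $\Sfunc:[0,1]\to[0,1]$ and $\Tfunc:[0,T]\to[0,1]$ be continuous functions which vanish only at $0$. Set
\begin{equation}\label{error}
\Efunc(\lambda,t)=\Sfunc(1-|\lambda|)\Tfunc(t),\qquad
\{A\}_\alpha=\frac{1\wedge|A|^\alpha}{|A|},
\end{equation}
and write $\langle L\rangle$ for the midpoint of an interval $L$.

\begin{defi}[Degraded mixing solution, \cite{CFM19}]\label{def:DMS}
A weak solution is a \textbf{degraded mixing solution} of degree $(\alpha,\Efunc)$ for the map $\map$ if the following hold at every $t\in(0,T]$.
\begin{enumerate}[(a)]
\item $\rho=\pm\varrho$ a.e.\ in $\Omega_\pm(t)$, and $|\rho|=\varrho$ a.e.\ in $\Mix(t)$.
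\item If $O\subset\Mix(t)$ is open, bounded and non-empty, then
\[
\int_O(\varrho-\rho)\dif x\int_O(\varrho+\rho)\dif x\ne0.
\]
\item If $A=\map(S\times L,t)$ for a bounded rectangle $S\times L\subset\R\times(-1,1)$ of positive area, then
\[
\left|\frac1{|A|}\int_A\rho\dif x-\langle L\rangle\varrho\right|\le\Efunc(\langle L\rangle,t)\{A\}_\alpha.
\]
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:main}
Let $f_0\in H^5(\R)$ and $0<c<2\vartheta\varrho$. Then there exists a pseudo-interface starting from $f_0$. For any such pseudo-interface there is $T>0$ such that, for all $\alpha\in[0,1)$ and all $\Efunc$ as in \eqref{error}, there are infinitely many degraded mixing solutions on $[0,T]$ of degree $(\alpha,\Efunc)$ for the map $\map$.
\end{thm}

This contains \cite[Theorem 1.1]{CFM19}. The same proof gives \cite[Theorem 1.2]{CFM19}, which concerns the velocity and the power balance $\PP(\rho,\uu)=\uu\cdot(\uu+\vartheta\rho\ee_2)$.

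\begin{thm}\label{thm:main2}
Infinitely many of the solutions in Theorem \ref{thm:main} also satisfy, for all $t$ and $A$ as in \textup{(c)},
\[
\left|\frac1{|A|}\int_A(\uu-\breve\uu)\dif x\right|
+\left|\frac1{|A|}\int_A\big(\PP(\rho,\uu)-\PP(\breve\rho,\breve\uu)\big)\dif x\right|
\le\Efunc(\langle L\rangle,t)\{A\}_\alpha.
\]
\end{thm}

The linear profile $\breve\rho$ goes back to Otto \cite{Ott99}. Convex integration was brought to fluid mechanics by De Lellis and Sz\'ekelyhidi \cite{DS09}, and to IPM by C\'ordoba, Faraco and Gancedo \cite{CFG11}. Sz\'ekelyhidi \cite{Sze12} computed the relaxation of IPM and, in order to obtain bounded velocities, the hull of a compact part of the constraint set. The proof in \cite{CFM19} combines this hull with the Baire category scheme of \cite{DS10}. Mengual \cite{Men22} extended that proof to different viscosities, and his version is the one used in the recent work \cite{LM26}. We know of no other proof. Ours differs from it in three places.

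\begin{enumerate}[1)]
\item \emph{Boundedness.} The bounded hull is cut out by five inequalities, and finding long segments in it requires a case analysis \cite[Lemma 4.1]{CFM19}. We take as an unknown the mean velocity $\bb$ of the heavy fluid, and we oscillate only in directions which keep $\bb$ fixed. Then $\bb$ converges uniformly along the iteration, and the constraint itself bounds $\uu-\bb$. The only geometry left is Lemma \ref{lem:segment}.
\item \emph{Every time slice.} For fixed $\bb$ the constraint is convex, so the waves may overlap. A partition of unity and a direct iteration replace the shifted grids, the semicontinuous functionals and Baire's theorem.
\item \emph{Every rectangle.} We obtain $\rho-\breve\rho=\Delta\phi$ with $|\nabla\phi|$ below any prescribed positive continuous function on $\Mix$. The divergence theorem then gives (c), so rectangles play no role in the iteration.
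\end{enumerate}

Several ingredients are borrowed. The relaxed constraint is that of \cite{Sze12} in other variables, and the potential $\phi$ comes from \cite{CFG11}. Directions which freeze the velocity of one fluid occur among the cases treated in \cite{Sze12} and in \cite[Lemma 4.1]{CFM19}; our observation is that they suffice. Gluing waves by a partition of unity goes back to Nash \cite{Nas54}. The way we obtain strong convergence is a variant of the direct arguments in \cite{MS03,DS09}. We do not recover the residuality statement of \cite{CFM19}, nor its abstract theorem for general systems.

The proof in \cite{CFM19} takes the subsolution from \cite{CCF21}, and ours could do the same. However, the current version of \cite{CCF21} solves \eqref{pseudo} with $R=0$ under the restriction $c\ge\vartheta\varrho$. This reflects a loss of $\vartheta\varrho/c$ derivatives in the linearized equation (see \cite{ACF21,NS21}). We therefore include a construction which works for all $0<c<2\vartheta\varrho$. It uses the idea, introduced by F\"orster and Sz\'ekelyhidi \cite{FS18} for piecewise constant densities (see also \cite{NS21}), that the equation for $f$ need only hold up to a small residual. We make no claim about the solvability of \eqref{pseudo} with $R=0$.

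Section \ref{sec:scheme} sets up the scheme, and Section \ref{sec:HP} proves the h-principle. Section \ref{sec:proof} derives Theorems \ref{thm:main} and \ref{thm:main2} from it. These three sections replace Sections 2--4 of \cite{CFM19}. Section \ref{sec:sub}, which replaces the appeal to \cite{CCF21}, constructs the subsolution.

\section{Convex integration scheme for the heavy fluid}\label{sec:scheme}

If $(\rho,\uu)$ solves the problem with $\varrho=\vartheta=1$, then $(\varrho\rho,\vartheta\varrho\uu)(x,\vartheta\varrho t)$ solves the general one. This scaling multiplies $c$ by $\vartheta\varrho$. It multiplies the errors by constants, which is harmless because $\Tfunc$ is arbitrary. Hence we assume $\varrho=\vartheta=1$.

In this section and the next, $c$ and $f$ are fixed, and \eqref{pseudo} is not used. The set $\Mix$ is relatively open in $\R^2\times[0,T]$; its compact subsets are allowed to meet $t=T$. The operators $\nabla$ and $\Delta$ act in $x$.

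\subsection{Subsolutions}

The volume fraction of the heavy fluid is $\frac12(1+\rho)$. We let it be transported by its own velocity $\bb$, and we constrain $\ww=\uu-\bb$ by means of
\[
d(\rho,\ww)=\min\big\{1+\rho,\ 1-\rho-|2\ww-(1-\rho)\ee_2|\big\}.
\]
The function $d$ is concave, it is $2$-Lipschitz in each argument, and $d\le1-|\rho|$. Moreover,
\begin{equation}\label{slip}
d(\rho,\ww)\ge0\quad\Longrightarrow\quad|\rho|\le1\ \text{ and }\ |\ww|\le1-\rho.
\end{equation}

\begin{defi}[Subsolution]\label{def:sub}
A bounded triple $(\rho,\uu,\bb)$ on $\R^2\times[0,T]$ is a \textbf{subsolution} if:
\begin{enumerate}[(S1)]
\item $\rho\in C([0,T];L^\infty_{w^*})$, $\rho(0)=\rho_0$, \eqref{BS} holds at every time, and in distributions
\begin{equation}\label{transport}
\partial_t\rho+\nabla\cdot((1+\rho)\bb)=0;
\end{equation}
\item $\rho=\pm1$ and $\bb=\uu$ in $\Omega_\pm(t)$;
\item in $\Mix$ the triple is continuous and $d(\rho,\uu-\bb)>0$.
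\end{enumerate}
\end{defi}

By \eqref{BS} and boundedness, $\uu$ is then weak*-continuous in time as well.

\begin{Rem}\label{rem:dictionary}
Put $\mm=(1+\rho)\bb-\uu$. Then \eqref{transport} becomes $\partial_t\rho+\nabla\cdot\mm=0$, and $d(\rho,\uu-\bb)>0$ becomes
\[
|2(\mm-\rho\uu)+(1-\rho^2)\ee_2|<1-\rho^2.
\]
So every bounded subsolution in the sense of \cite{Sze12,CCF21,CFM19} gives one in our sense, with $\bb=(\mm+\uu)/(1+\rho)$ in $\Mix$.
\end{Rem}

\subsection{The segments}

By the Biot--Savart law, a plane density wave with normal $\zeta\in\Sp^1$ and unit amplitude carries the velocity $\vv(\zeta)=-\zeta_1\zeta^\perp$.

\begin{lemma}\label{lem:segment}
If $d(\rho,\ww)>0$, there is $\zeta\in\Sp^1$ such that
\[
d(\rho+\sigma,\ww+\sigma\vv(\zeta))\ge\tfrac12d(\rho,\ww)
\qquad\text{whenever }|\sigma|\le\tfrac18(1-\rho^2).
\]
\end{lemma}

\begin{proof}
Write $2\ww-(1-\rho)\ee_2=-r\ee$ with $r\ge0$ and $\ee=(\sin2\theta,\cos2\theta)$. For $\zeta=(\sin\theta,\cos\theta)$ we have $\ee_2+2\vv(\zeta)=\ee$. Hence $2(\ww+\sigma\vv(\zeta))-(1-\rho-\sigma)\ee_2=(\sigma-r)\ee$, and
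\[
d(\rho+\sigma,\ww+\sigma\vv(\zeta))=\min\{1+\rho+\sigma,\ 1-\rho-r,\ 1-\rho+r-2\sigma\}.
\]
The middle term is at least $d(\rho,\ww)$. The other two are at least $\frac12(1-|\rho|)$, because $|\sigma|\le\frac14(1-|\rho|)$.
\end{proof}

\section{Quantitative h-principle for IPM}\label{sec:HP}

Let $(\cdot,\cdot)_\mu$ and $\|\cdot\|_\mu$ be the scalar product and the norm of $L^2(\R^2,\mu)$, where $\mathrm{d}\mu=e^{-|x|}\dif x$.

\begin{prop}[Perturbation property]\label{prop:pert}
Let $(\rho,\uu,\bb)$ be a subsolution. Let $K\subset\Mix$ be compact, $\omega\in C(\Mix)$ positive, $\mathcal G\subset C(\Mix)$ finite, and $\delta>0$. Then there are $\phi\in C_c^\infty(\Mix)$ and $\tilde\bb\in C_c(\Mix;\R^2)$ such that
\[
(\rho',\uu',\bb')=(\rho+\Delta\phi,\ \uu-\nabla^\perp\partial_1\phi,\ \bb+\tilde\bb)
\]
is a subsolution and, at every time,
\begin{enumerate}[(i)]
\item $|\phi|+|\nabla\phi|+|\tilde\bb|\le\omega$;
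\item $|(g,\Delta\phi)_\mu|\le\delta$ for all $g\in\mathcal G$;
\item $\|\Delta\phi\|_\mu^2\ge2^{-12}\|\mathbf 1_K(1-\rho^2)\|_\mu^2-\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1. The waves.} Fix a compact neighbourhood $K'$ of $K$ in $\Mix$, and set
\[
\gamma=\min_{K'}d(\rho,\uu-\bb)\in(0,1],\qquad
\eta=\tfrac{\gamma}{100}\min\{\gamma,\min_{K'}\omega\}.
\]
Take a smooth partition of unity associated with a cubical grid in $(x,t)$, with at most $8$ functions non-zero at each point. Let $\chi_1,\dots,\chi_N$ be those whose support meets $K$, restricted to $\R^2\times[0,T]$. For a fine enough grid their supports lie in $K'$, and $\rho$, $\uu-\bb$ and $\bb$ oscillate by at most $\eta$ on each support.

Pick a point $q_n$ in the support of $\chi_n$. Put $a_n=\frac18(1-\rho(q_n)^2)$ and $\bb_n=\bb(q_n)$, and let $\zeta^n$ be given by Lemma \ref{lem:segment} for $(\rho,\uu-\bb)(q_n)$. For a large parameter $k$ define
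\[
\theta_n=nk\,\zeta^n\cdot(x-t\bb_n),\qquad
\phi_n=-\frac{a_n\chi_n}{(nk)^2}\cos\theta_n,\qquad
\phi=\sum_{n=1}^N\phi_n.
\]
Since $(\partial_t+\bb_n\cdot\nabla)\theta_n=0$, we have, uniformly as $k\to\infty$,
\begin{align}
(\Delta\phi_n,-\nabla^\perp\partial_1\phi_n)&=\chi_na_n\cos\theta_n\,(1,\vv(\zeta^n))+O(1/k),\label{wave1}\\
|\phi_n|+|\nabla\phi_n|+|(\partial_t+\bb_n\cdot\nabla)\nabla\phi_n|&=O(1/k).\label{wave2}
\end{align}

\textbf{Step 2. The new subsolution.} The pair $(\rho',\uu')$ satisfies \eqref{BS}, because $\phi$ is smooth with compact support. Let $q\in K'$. Recall that $\sum\chi_n\le1$. By \eqref{wave1}, $(\rho',\uu'-\bb)(q)$ is, up to $O(1/k)$, a convex combination of $(\rho,\uu-\bb)(q)$ and of the points
\[
(\rho,\uu-\bb)(q)+a_n\cos\theta_n(q)\,(1,\vv(\zeta^n)),\qquad\chi_n(q)\ne0.
\]
By Lemma \ref{lem:segment} and the Lipschitz bound, $d\ge\gamma/2-4\eta$ at all of them. As $d$ is concave, for large $k$ we get
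\begin{equation}\label{margin}
1+\rho'\ge d(\rho',\uu'-\bb)\ge\gamma/4\qquad\text{in }K'.
\end{equation}
We can therefore define $\tilde\bb$, supported in $K'$, by
\[
(1+\rho')\tilde\bb=\sum_n\big[(\bb_n-\bb)\Delta\phi_n-(\partial_t+\bb_n\cdot\nabla)\nabla\phi_n\big].
\]
With this choice,
\[
(1+\rho')\bb'-(1+\rho)\bb=\sum_n\big[\bb_n\Delta\phi_n-(\partial_t+\bb_n\cdot\nabla)\nabla\phi_n\big].
\]
The right-hand side has divergence $-\partial_t\Delta\phi$, so \eqref{transport} is preserved. By \eqref{wave1}--\eqref{margin}, $|\tilde\bb|\le\frac4\gamma(\eta+O(1/k))$. For large $k$ this is at most $\frac1{10}\min\{\gamma,\min_{K'}\omega\}$. Thus $d(\rho',\uu'-\bb')\ge\gamma/4-\gamma/5>0$ in $K'$, and the new triple is a subsolution. Together with \eqref{wave2}, this also proves (i).

\textbf{Step 3. The gain at every time.} If $g\in C_c(\Mix)$, the functions $g(\cdot,t)$ form a compact subset of $L^1(\R^2)$. So the Riemann--Lebesgue lemma holds for them uniformly in $t$. The spatial frequencies of $\theta_n$, of $\theta_n+\theta_{n'}$, and of $\theta_n-\theta_{n'}$ with $n\ne n'$, all have length at least $k$. Hence \eqref{wave1} gives, uniformly in $t$,
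\[
(g,\Delta\phi)_\mu\to0\quad(g\in\mathcal G),\qquad
\|\Delta\phi\|_\mu^2\to\frac12\int\sum_na_n^2\chi_n^2\dif\mu.
\]
On the support of $\chi_n$ we have $a_n\ge\frac1{16}(1-\rho^2)$, since $1-\rho^2\ge\gamma\ge4\eta$ there. On $K$ we have $\sum\chi_n=1$, and so $\sum\chi_n^2\ge\frac18$. This proves (ii) and (iii) for large $k$.
\end{proof}

\begin{thm}[Quantitative h-principle]\label{thm:HP}
Let $(\breve\rho,\breve\uu,\breve\bb)$ be any subsolution, and let $\omega:\Mix\to(0,1]$ be continuous. Then there is a weak solution which satisfies \textup{(a)}, \textup{(b)} and $|\uu|\le\|\breve\bb\|_\infty+3$, and which has the form
\[
\rho=\breve\rho+\Delta\phi,\qquad\uu=\breve\uu-\nabla^\perp\partial_1\phi.
\]
Here $\phi$ and $\nabla\phi$ are continuous, vanish outside $\Mix$, and satisfy $|\phi|+|\nabla\phi|\le\omega$ in $\Mix$.
\end{thm}

\begin{proof}
\textbf{Step 1. The iteration.} Let $K_1\subset K_2\subset\cdots$ be non-empty compact sets whose relative interiors cover $\Mix$. Start from $(\rho_1,\uu_1,\bb_1)=(\breve\rho,\breve\uu,\breve\bb)$. Given the first $j$ subsolutions, put
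\[
\gamma_j=\min_{i\le j}\,\min_{K_i}(1-|\rho_i|)\in(0,1].
\]
Apply Proposition \ref{prop:pert} to the $j$-th one, with the set $K_j$, the function $2^{-j}\gamma_j\omega$, the family $\{\rho_1,\dots,\rho_j\}$ and $\delta=2^{-j}$. This gives $\phi_j$ and the next subsolution.

By (i), the series $\phi=\sum\phi_j$ converges uniformly together with its gradient, and $\phi$ has the stated properties. Also $\bb_j\to\bb$ uniformly, with $|\bb_j-\breve\bb|\le1$. By \eqref{slip},
\[
|\rho_j|\le1,\qquad|\uu_j-\bb_j|\le1-\rho_j,\qquad|\uu_j|\le\|\breve\bb\|_\infty+3.
\]
Hence, at every time, $(\rho_j,\uu_j)$ converges weak* to $(\rho,\uu)=(\breve\rho+\Delta\phi,\breve\uu-\nabla^\perp\partial_1\phi)$. The limit is weak*-continuous in time, because it is bounded and $\phi$ is continuous. Properties (S1) and (S2), and the three convex inequalities above, pass to the limit.

\textbf{Step 2. Property (a).} Fix $t$. Summing (ii) over $j\ge i$ gives $|(\rho_i,\rho-\rho_i)_\mu|\le2^{1-i}$. By weak* convergence,
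\[
\|\rho-\rho_i\|_\mu^2=(\rho,\rho-\rho_i)_\mu-(\rho_i,\rho-\rho_i)_\mu\to0.
\]
In particular $\Delta\phi_j=\rho_{j+1}-\rho_j\to0$ in $L^2(\mu)$, and (iii) yields $\|\mathbf 1_{K_j}(1-\rho_j^2)\|_\mu\to0$. Thus $|\rho|=1$ a.e.\ in $\Mix(t)$, which proves (a).

Now $|\uu-\bb|\le1-\rho$ forces $\uu=\bb$ where $\rho=1$. So $(1+\rho)\bb=(1+\rho)\uu$ almost everywhere. As $\nabla\cdot\uu=0$, equation \eqref{transport} becomes $\partial_t\rho+\nabla\cdot(\rho\uu)=0$, and $(\rho,\uu)$ is a weak solution.

\textbf{Step 3. Property (b).} If (b) fails at time $t$, then $\rho(t)$ is a.e.\ equal to $1$, or a.e.\ equal to $-1$, in some disc $B\Subset\Mix(t)$. Take $0\le g\in C_c^\infty(B)$ with $\int g=1$. For large $i$ we have $B\times\{t\}\subset K_i$, and then
\[
\gamma_i\le\left|\int g(\rho-\rho_i)\dif x\right|
=\bigg|\int\Delta g\sum_{j\ge i}\phi_j\dif x\bigg|
\le2^{1-i}\gamma_i\|\Delta g\|_{L^1}.
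\]
This is impossible for large $i$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

From now on $\breve\rho$ and $\breve\uu$ are the coarse-grained fields of Section \ref{sec:intro}. The following statement is proved in Section \ref{sec:sub}.

\begin{prop}\label{prop:sub}
Let $f_0\in H^5(\R)$ and $0<c<2$. There exists a pseudo-interface starting from $f_0$. For any such pseudo-interface, after decreasing $T$, there is $\breve\bb$ such that $(\breve\rho,\breve\uu,\breve\bb)$ is a subsolution.
\end{prop}

The argument below works on any interval $[0,T]$ on which such a $\breve\bb$ exists. By Remark \ref{rem:dictionary}, this includes the interval considered in \cite{CFM19}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
\textbf{Step 1. The choice of $\omega$.} Put $\Sfunc_*(r)=\min_{[r/2,1]}\Sfunc$. For $0<\kappa\le1$ define
\[
\omega(\map(s,\lambda,t),t)=\kappa e^{-|s|}\big(\Sfunc_*(1-|\lambda|)\Tfunc(t)\big)^{1/(1-\alpha)}.
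\]
This function is continuous and positive in $\Mix$, and it stays continuous when extended by zero. Let $(\rho,\uu)$ and $\phi$ be given by Theorem \ref{thm:HP}.

Fix $t\in(0,T]$ and $A=\map(S\times L,t)$, and abbreviate $\Efunc=\Efunc(\langle L\rangle,t)$. Every $\lambda\in\overline L$ satisfies $1-|\langle L\rangle|\ge\frac12(1-|\lambda|)$. Therefore $\omega\le\kappa e^{-|s|}\Efunc^{1/(1-\alpha)}$ on $\overline A$. The boundary of $A$ consists of two vertical segments of length at most $2cT$ and two graphs of slope at most $\|\partial_sf\|_\infty$. Hence
\[
\int_{\partial A}\omega\le X:=C_0\kappa\,\Efunc^{1/(1-\alpha)},
\]
where $C_0$ depends only on $c$, $T$ and $f$. We take $\kappa\le1/C_0$, so that $X\le1$.

\textbf{Step 2. The divergence theorem.} Let $V$ be a vector field on $\R^2$ with $|V|\le M\omega(\cdot,t)$ and $|\nabla\cdot V|\le M$ almost everywhere. Applying the divergence theorem to mollifications of $V$, we obtain
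\begin{equation}\label{div}
\left|\int_A\nabla\cdot V\dif x\right|\le M\min\{|A|,X\}
\le M(1\wedge|A|^\alpha)X^{1-\alpha}
=M(C_0\kappa)^{1-\alpha}\,\Efunc\,|A|\{A\}_\alpha.
\end{equation}
All the quantities to be estimated are divergences. First,
\[
\rho-\breve\rho=\nabla\cdot\nabla\phi,\qquad
\uu-\breve\uu=\big(\partial_2(\partial_1\phi),-\partial_1(\partial_1\phi)\big).
\]
In particular all second derivatives of $\phi$ in $x$ are bounded. Next, $\uu+\rho\ee_2=\breve\uu+\breve\rho\ee_2+\nabla\partial_2\phi$ is curl-free and $\breve\uu$ is divergence-free. Thus
\begin{align*}
\PP(\rho,\uu)-\PP(\breve\rho,\breve\uu)
&=-\nabla^\perp\partial_1\phi\cdot(\uu+\rho\ee_2)+\breve\uu\cdot\nabla\partial_2\phi\\
&=\nabla\cdot\big(\partial_1\phi\,(\uu+\rho\ee_2)^\perp+\partial_2\phi\,\breve\uu\big).
\end{align*}
So \eqref{div} applies to each of them, with $M$ depending only on $\|\breve\bb\|_\infty$. The mean of $\breve\rho$ over $A$ is $\langle L\rangle$, since $\map(\cdot,\cdot,t)$ has constant Jacobian. Hence (c) and the estimate of Theorem \ref{thm:main2} hold for all sufficiently small $\kappa$.

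Finally, $\rho\to\breve\rho$ in distributions as $\kappa\to0$, while $\rho\ne\breve\rho$ by (a). So infinitely many of these solutions are distinct.
\end{proof}

\section{Construction of the subsolution}\label{sec:sub}

It remains to prove Proposition \ref{prop:sub}. We write $f'=\partial_sf$. The first lemma is a crude estimate which loses one derivative.

\begin{lemma}\label{lem:M}
Let $\ell\ge1$ be an integer. For $f,g$ in a bounded subset of $H^{\ell+1}(\R)$ and $\varepsilon,\varepsilon'\ge0$, we have $\Mop_\varepsilon[f]\in H^\ell$ and
\[
\|\Mop_\varepsilon[f]-\Mop_{\varepsilon'}[g]\|_{H^\ell}\le C\big(\|f-g\|_{H^{\ell+1}}+|\varepsilon-\varepsilon'|\big).
\]
\end{lemma}

\begin{proof}
Put $\Theta(a,r)=\frac12(\arctan(a+r)+\arctan(a-r))$ and $D_yf=(f-f(\cdot-y))/y$. Then
\[
\|D_yf\|_{H^\ell}\le C(1+|y|)^{-1}\|f\|_{H^{\ell+1}}.
\]
By symmetry in $\lambda$ and $\lambda'$, the function $-\pi\Mop_\varepsilon[f]$ is an average of $\pv\int\Theta(D_yf,h/y)\dif y$ over $h=\varepsilon|\lambda-\lambda'|$. We estimate this integral using two standard facts. The space $H^\ell$ is an algebra. If $G(0)=0$ and $\|a\|_{H^\ell}\le B$, then $\|G(a)\|_{H^\ell}\le C_B\|G\|_{C^\ell([-B,B])}\|a\|_{H^\ell}$.

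We have $\partial_a\Theta(a,r)=(1+r^2)^{-1}+G_r(a)$, where $G_r(0)=0$ and the derivatives of $G_r$ are bounded uniformly in $r$. Hence, in $H^\ell$,
\[
\Theta(D_yf,h/y)-\Theta(D_yg,h/y)=\frac{y^2}{y^2+h^2}D_y(f-g)+O\left(\frac{\|f-g\|_{H^{\ell+1}}}{(1+|y|)^2}\right).
\]
The remainder is integrable in $y$. The integral of the first term is a conjugate Poisson integral of $f-g$, with bounded Fourier symbol $\pi i\sign(\xi)e^{-h|\xi|}$. This gives the Lipschitz bound in $f$. Taking $g=0$ shows that the principal value exists in $H^\ell$.

For the dependence on $h$, note that
\[
\partial_r\Theta(a,r)=\frac{-2ar}{(1+(a+r)^2)(1+(a-r)^2)}.
\]
This vanishes at $a=0$. For bounded $a$ it is $O(|r|/(1+r^2))$, together with its derivatives in $a$. Therefore $\|\partial_h[\Theta(D_yf,h/y)]\|_{H^\ell}\le Ch/(y^2+h^2)$, and the integral of this bound in $y$ is $C\pi$.
\end{proof}

\begin{lemma}\label{lem:f}
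For every $f_0\in H^5(\R)$ and $c>0$ there is a pseudo-interface on $[0,1]$.
\end{lemma}

\begin{proof}
We perform two Picard iterations and smooth the second one. By Lemma \ref{lem:M}, $F_0=\Mop_0[f_0]\in H^4$. Put $g=f_0+tF_0'\in H^3$. By the same lemma, $\Mop_{ct}[g]=F_0+E$ with $\|E\|_{H^2}\le Ct$. Let $J_t$ be the Fourier projection onto $|\xi|\le t^{-1/2}$, and define
\[
F=J_t(F_0+E),\qquad f=f_0+\int_0^tF'\dif\tau,\qquad R=\Mop_{ct}[f]-F.
\]
Then \eqref{pseudo} holds, $F\in C((0,1];H^5)$, and by Plancherel's theorem
\[
\|F\|_{H^5}\le Ct^{-1/2},\qquad
\|F-F_0\|_{H^3}\le Ct^{1/2},\qquad
\|F-\Mop_{ct}[g]\|_{H^1}\le Ct^{3/2}.
\]
The first bound gives $f\in C([0,1];H^4)$ and $\|f-f_0\|_{H^4}\le Ct^{1/2}$. The second gives $\|f-g\|_{H^2}\le Ct^{3/2}$. By Lemma \ref{lem:M} once more, $R\in C((0,1];H^2)$ and
\begin{align*}
\|R\|_{H^1}&\le\|\Mop_{ct}[f]-\Mop_{ct}[g]\|_{H^1}+\|\Mop_{ct}[g]-F\|_{H^1}\le Ct^{3/2},\\
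\|R\|_{H^2}&\le\|\Mop_{ct}[f]-F_0\|_{H^2}+\|F_0-F\|_{H^2}\le Ct^{1/2}.
\end{align*}
Since $H^1\subset L^\infty$, the conditions of Definition \ref{def:pseudo} follow.
\end{proof}

Now let $f$ be any pseudo-interface. Put $\nu(s,\lambda,t)=\breve\uu(\map(s,\lambda,t),t)\cdot(-f'(s,t),1)$, and let $\bar\nu$ be its mean over $\lambda\in(-1,1)$.

\begin{lemma}\label{lem:u}
The velocity $\breve\uu$ is bounded on $\R^2\times[0,T]$ and continuous for $t>0$. Moreover, $\bar\nu=\partial_s\Mop_{ct}[f]$, and $\nu-\bar\nu\to0$ uniformly as $t\downarrow0$.
\end{lemma}

\begin{proof}
For $t>0$ the vorticity $-\partial_1\breve\rho=(ct)^{-1}f'\mathbf 1_{\Mix(t)}$ is supported in a fixed strip, and it is continuous in $t$ with values in $L^2\cap L^3$. So its convolution with $x^\perp/(2\pi|x|^2)$ converges absolutely, is continuous, and equals $\breve\uu$. Omitting $t$ and writing $Z=f(s)-f(s-y)+h$, this means
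\[
\breve\uu(s,f(s)+z)=\frac12\int_{-1}^1U(s,z-ct\lambda')\dif\lambda',\qquad
U(s,h)=\frac1\pi\int_\R\frac{(-Z,y)}{y^2+Z^2}f'(s-y)\dif y.
\]
We bound $U$ uniformly in $s$, $t$ and $h\ne0$. For the tangential component, use
\[
|yf'(s)-Z|\le|h|+C\min\{y^2,|y|\},\qquad y^2+h^2\le C(y^2+Z^2).
\]
These give
\[
|U\cdot(1,f'(s))|\le C\int_\R\left(\frac{|h|}{y^2+h^2}+\min\{1,|y|^{-1}\}\right)|f'(s-y)|\dif y\le C.
\]
For the normal component, $\partial_yZ=f'(s-y)$ and $\pv\int\partial_y\log(y^2+Z^2)\dif y=0$ give
\begin{equation}\label{normal}
U\cdot(-f'(s),1)=-\frac1\pi\,\pv\int_\R\frac{y(f'(s)-f'(s-y))}{y^2+Z^2}\dif y=:N(s,h,t).
\end{equation}
The integrand is bounded by $\|f''\|_\infty$. For $Y\ge1$, the part $|y|>Y$ of the term with $f'(s-y)$ is $O(Y^{-1/2})$ by the Cauchy--Schwarz inequality. In the term with $f'(s)$ we may subtract the odd kernel $y/(y^2+h^2)$, and
\[
\left|\frac y{y^2+Z^2}-\frac y{y^2+h^2}\right|\le\frac{|Z-h|}{y^2}\le\frac{2\|f\|_\infty}{y^2}.
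\]
So restricting \eqref{normal} to $1/Y<|y|<Y$ changes it by $O(Y^{-1/2})$, uniformly in $s$, $t$ and $h\in\R$.

It follows that $N$ is bounded. Hence so is $\breve\uu$; the bound at $t=0$ follows from \eqref{BS} by weak* continuity. Since $f(t)\to f_0$ in $W^{1,\infty}$, it also follows that $N(s,h,t)\to N(s,0,0)$ uniformly in $s$ as $(h,t)\to(0,0)$. Thus $\nu-\bar\nu\to0$ uniformly. Finally, the integrand in \eqref{normal} is $\partial_s\arctan(Z/y)$, so averaging over $h=ct(\lambda-\lambda')$ gives $\bar\nu=\partial_s\Mop_{ct}[f]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
A pseudo-interface exists by Lemma \ref{lem:f}. Given any pseudo-interface, $\breve\rho$ is weak*-continuous on $[0,T]$ and locally Lipschitz for $t>0$. Adapting the ansatz of \cite{CCF21}, we set $\breve\bb=\breve\uu$ outside $\Mix$ and, in the coordinates $(s,\lambda,t)$,
\[
\breve\bb=\breve\uu-(1-\lambda)\beta,\qquad\beta=\beta_1\,(1,f')+\beta_2\,\ee_2\qquad\text{in }\Mix.
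\]
In view of Lemma \ref{lem:u}, (S3) holds if $\beta$ is continuous and $|2\beta-\ee_2|<1$. Equation \eqref{transport} becomes
\[
\nabla\cdot((1-\breve\rho^2)\beta)=\partial_t\breve\rho+\breve\uu\cdot\nabla\breve\rho.
\]
There are no boundary terms, because $1-\breve\rho^2$ vanishes on $\partial\Mix(t)$. Multiplying by $ct$ and using $\partial_tf=\bar\nu-\partial_sR$, we arrive at
\[
ct(1-\lambda^2)\partial_s\beta_1+\partial_\lambda((1-\lambda^2)\beta_2)
=\nu-\partial_tf-c\lambda=\nu-\bar\nu+\partial_sR-c\lambda.
\]
This is solved by
\[
\beta_1=\frac{3R}{2ct},\qquad
\beta_2=\frac c2+\frac1{1-\lambda^2}\int_{-1}^\lambda G\dif\lambda',\qquad
G=\nu-\bar\nu+\tfrac12(3\lambda^2-1)\partial_sR.
\]
The function $G$ has mean zero in $\lambda$, so $|\int_{-1}^\lambda G|\le(1-|\lambda|)\|G(t)\|_\infty$. Hence $|\beta_2-c/2|\le\|G(t)\|_\infty$. By Lemma \ref{lem:u} and Definition \ref{def:pseudo}, $\beta$ is continuous and $\beta\to\frac c2\ee_2$ uniformly as $t\downarrow0$. Therefore $|2\beta-\ee_2|\to|c-1|<1$ uniformly, and $(\breve\rho,\breve\uu,\breve\bb)$ is a subsolution once $T$ is small.
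\end{proof}

\end{document}
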